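# A short proof of the Renaudineau–Shaw bound for patchworked hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renaudineau and Shaw proved that the mod 2 Betti numbers of a real hypersurface near a non-singular tropical limit are bounded by sums of Hodge numbers of its complexification. The known proofs rely on a Lefschetz theorem and a Poincaré duality theorem for tropical homology. We give a short proof that needs neither. We write the cochains of the patchwork directly on the triangulation and filter them by polynomial degree. The cohomology of the graded pieces then follows from one explicit resolution and the fact that a closed half-line has no compactly supported cohomology. The triangulation need not be convex.

## 1. Introduction

### 1.1 The theorem

All Betti numbers $b_q$ have coefficients in $\mathbb F_2$. Put $d=n+1$, and fix the following data:

- a non-singular $d$-dimensional lattice polytope $\Delta\subset\mathbb R^d$, meaning that the primitive edge vectors at each vertex form a basis of $\mathbb Z^d$;
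- a unimodular triangulation $T$ of $\Delta$;
- signs $\varepsilon\colon\Delta\cap\mathbb Z^d\to\mathbb F_2$.

For a lattice polytope $P$, let $L(P)\subset\mathbb F_2^d$ be the reduction mod 2 of the group of integer vectors parallel to $P$. Its dimension is $\dim P$. For a point or a simplex $x$ in $\Delta$, let $F(x)$ be the smallest face of $\Delta$ containing $x$.

Take one copy of $\Delta$ for each linear form $g\in(\mathbb F_2^d)^*$, and glue $(x,g)$ to $(x,g')$ when $g$ and $g'$ agree on $L(F(x))$. In the copy $g$, give each vertex $v$ of $T$ the sign $\varepsilon(v)+g(v)$. In each simplex of each copy, take the convex hull of the midpoints of the edges whose ends have different signs. The union of these pieces is the *patchwork* $X$.

Let $Y$ be the smooth projective complex toric variety of $\Delta$. Let $Z\subset Y$ be any smooth divisor of the ample line bundle defined by $\Delta$.

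**Theorem.** *For $0\le q\le n$,*
$$
b_q(X)\ \le\ \sum_{p=0}^n h^{p,q}(Z)\ =\
\begin{cases}
h^{q,q}(Z)&\text{if } q=n/2,\\
h^{q,n-q}(Z)+h^{q,q}(Z)&\text{otherwise.}
\end{cases}
$$

Suppose that $T$ is convex, that is, its maximal simplices are the domains of linearity of a convex piecewise linear function $\nu$. Let $V$ be the closure in $Y$ of the hypersurface
$$\sum_{v\in\Delta\cap\mathbb Z^d}(-1)^{\varepsilon(v)}\,t^{\nu(v)}z^v=0 .$$
Viro's patchworking theorem ([Vi]; [GKZ, Ch. 11, §5]) says that, for small $t>0$, the variety $V$ is smooth and $\mathbb RV$ is homeomorphic to $X$.

These $V$ are, by definition, the compact real hypersurfaces with Newton polytope $\Delta$ near a non-singular tropical limit [RS, Remark 3.8 and Definition 3.9]. Taking $Z=\mathbb CV$ therefore gives the main theorem of Renaudineau and Shaw [RS, Theorem 1.4] in full. For $Y=\mathbb P^{n+1}$ this is Itenberg's conjecture.

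### 1.2 Earlier proofs

Renaudineau and Shaw [RS] filter a cosheaf on the tropical hypersurface and bound $b_q(X)$ by mod 2 tropical homology, a variant of the theory in [IKMZ]. They pass to Hodge numbers by citing Arnal, Renaudineau and Shaw [ARS]. That paper proves an integral tropical Lefschetz theorem and an Euler characteristic formula. It obtains torsion-freeness using the tropical Poincaré duality of Jell, Rau and Shaw [JRS].

The most direct complete proof I know is that of Brugallé, López de Medrano and Rau [BLR]. They removed the convexity assumption, so the theorem as stated above is their Theorem 1.1. They also treat higher codimension. Their argument uses cosheaves on the poset of pairs consisting of a face of $\Delta$ and a simplex in that face. Besides the filtration, it needs three separate results about these cosheaves: a Lefschetz property, Poincaré duality, and an Euler characteristic formula.

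Chenal [Ch1] derived the tropical Lefschetz theorem from a Poincaré–Lefschetz theorem for cellular cosheaves. Dentan [De] reproved and extended the duality theorem by comparing two spectral sequences. Ambrosi and Manzaroli [AM] extended the bound to certain semistable degenerations, under a torsion-freeness hypothesis.

### 1.3 What is new

The statement is known. The proof is new, and it is shorter for two reasons.

1. We use the cells that the simplices cut out on $X$, instead of the dual tropical cells. The graded pieces $N_p$ of the cochain complex then live on $T$ itself. The range $p+q>n$, for which the earlier proofs use tropical Poincaré duality, becomes a dimension count.
2. One resolution, indexed by the lattice points of the dilates of $\Delta$, handles both the range $p+q<n$ and the Euler characteristic. Its terms match those of the classical formula for $\chi(\Omega_Z^p)$ one by one.

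No tropical homology, combinatorial duality theorem, integral homology or spectral sequence is used.

Several ingredients are borrowed. The idea of filtering with exterior powers as quotients is from [RS], and from [BFMH] for toric varieties. We use it in dual form, as a degree filtration in the style of Varchenko and Gelfand [VG]; compare [SY, Ch2]. Recovering the middle Hodge numbers from an Euler characteristic follows Danilov and Khovanskii [DK], as do [ARS, BLR]. Local computations similar to Lemma 2 occur in [ARS, Ch1], and Corollary 3 is a form of a known fact about toric varieties [BFMH, ARS]. On each simplex, our resolution is the standard Cartan complex of an exterior algebra [AHH]. We prove everything we need from this list.

### 1.4 Quoted results

Apart from Viro's theorem, we quote three textbook facts about complex varieties. None involves the triangulation, the signs or $\mathbb F_2$-coefficients.

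**(A) Hodge numbers of $Y$** ([Fu, §5.2]; [CLS, §§9.3–9.4]). Fix a linear height function that takes distinct values at the vertices of $\Delta$. The *index* of a vertex is the number of edges of $\Delta$ descending from it. Then $h^{p,q}(Y)=0$ for $p\ne q$, and $h^{p,p}(Y)$ is the number of vertices of index $p$.

**(B) The Lefschetz hyperplane theorem**, combined with Serre duality. For $0\le p,q\le n$,
$$
h^{p,q}(Z)=
\begin{cases}
h^{p,q}(Y)&\text{if }p+q<n,\\
h^{p+1,q+1}(Y)&\text{if }p+q>n.
\end{cases}
$$
Facts (A) and (B), with Hodge symmetry, give the equality in the Theorem.

**(C) The toric Bott formula** ([Da]; [CLS, §§9.3–9.4]). For $k\ge1$, put $\Delta_k=\Delta\cap\frac1k\mathbb Z^d$. The sheaf $\Omega^j_Y(kZ)$ has no higher cohomology, and its space of sections has dimension $\sum_{x\in\Delta_k}\binom{\dim F(x)}{j}$.

Write $c(j,k)=\chi\big(Y,\Omega_Y^j(-kZ)\big)$. By (C) and Serre duality,
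$$
c(j,k)=(-1)^d\sum_{x\in\Delta_k}\binom{\dim F(x)}{d-j}\qquad(k\ge1).\tag{1}
$$
Throughout, negative exterior powers are zero, and $\binom ab=0$ unless $0\le b\le a$.

## 2. The cochains of the patchwork

A *system* $M$ assigns a finite-dimensional $\mathbb F_2$-vector space $M(\sigma)$ to each non-empty simplex of $T$, together with compatible linear maps $M(\tau)\to M(\sigma)$ for $\tau\subset\sigma$. Its cochain complex is
$$C^q(M)=\bigoplus_{\dim\sigma=q}M(\sigma),$$
with differential the sum of the maps from facets. Write $H^q(M)$ for its cohomology, $h^q(M)=\dim H^q(M)$, and $\chi(M)=\sum_q(-1)^qh^q(M)$.

A short exact sequence of systems gives a long exact sequence in cohomology. So if $M$ has a finite filtration with quotients $M_i$, then
$$
h^q(M)\le\sum_ih^q(M_i),\qquad \chi(M)=\sum_i\chi(M_i).\tag{2}
$$
If the cohomology of all the $M_i$ lies in one common degree, the inequality is an equality.

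Define systems $E$ and $N_p$, whose maps are inclusions, by
$$
E(\sigma)=L(F(\sigma)),\qquad N_p(\sigma)=L(\sigma)\wedge\Lambda^pE(\sigma)\ \subset\ \Lambda^{p+1}E(\sigma).
$$

**Lemma 1.** $\displaystyle b_q(X)\le\sum_{p=0}^n h^{q+1}(N_p)$.

*Proof.* After gluing, the copies of a simplex $\sigma$ are indexed by $g\in E(\sigma)^*$. The face $\tau$ of the copy $g$ is the copy $g|_{E(\tau)}$ of $\tau$.

Call a copy *mixed* if its vertices do not all have the same sign. The patchwork misses the unmixed copies. It meets a mixed copy in the hyperplane section where the barycentric coordinates of the vertices of either sign add up to $\frac12$. This section is a polytope of dimension $\dim\sigma-1$, and its facets are the sections of the mixed facets of the copy. These polytopes are the cells of a regular cell decomposition of $X$.

Let $I(\sigma)$ be the space of functions $E(\sigma)^*\to\mathbb F_2$ that vanish on the unmixed copies. A face of an unmixed copy is unmixed, so pulling back functions makes $I$ a system. By the description of the cells, $C^{\bullet+1}(I)$ is the cellular cochain complex of $X$. Hence $b_q(X)=h^{q+1}(I)$.

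Filter the functions on $E(\sigma)^*$ by polynomial degree. In any affine coordinates, the squarefree monomials of degree at most $j$ form a basis of the functions of degree at most $j$. Since $e^2=e$ as functions for $e\in E(\sigma)$, the rule $e_1\wedge\dots\wedge e_j\mapsto e_1\cdots e_j$ identifies $\Lambda^jE(\sigma)$ with the $j$-th graded piece. The filtration and this identification are compatible with pull-back.

Let $v_0,\dots,v_s$ be the vertices of $\sigma$. By unimodularity, the vectors $v_i-v_0$ form a basis of $L(\sigma)$. So the functions
$$y_i(g)=g(v_i-v_0)+\varepsilon(v_i)+\varepsilon(v_0),\qquad 1\le i\le s,$$
extend to a set of affine coordinates on $E(\sigma)^*$. The unmixed copies are given by $y_1=\dots=y_s=0$. Thus $I(\sigma)$ has as a basis the squarefree monomials containing at least one of $y_1,\dots,y_s$.

The leading terms of these monomials in degree $p+1$ span $N_p(\sigma)$. So $I$ has a filtration with quotients $N_0,\dots,N_n$, and (2) applies. ∎

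It remains to show that $h^{q+1}(N_p)=h^{p,q}(Z)$.

## 3. Open stars

Let $U\subset\Delta$ be a locally closed union of open simplices of $T$. Let $M|_U$ be the system that equals $M$ on the simplices whose relative interior lies in $U$, and is zero on the others. The operation $M\mapsto M|_U$ is exact.

For the constant system, $C^\bullet(\mathbb F_2|_U)$ is the simplicial cochain complex of the pair $(\overline U,\overline U\setminus U)$. It therefore computes the compactly supported cohomology $H^\bullet_c(U;\mathbb F_2)$.

The *open star* of a point $x$ in a polyhedral complex is the union of the relative interiors of the closed cells that contain $x$.

**Lemma 2.** *Let $P$ be an $r$-dimensional face of $\Delta$, possibly $\Delta$ itself, and let $x\in P$. Let $U$ be the open star of $x$, either in the triangulation of $P$ induced by $T$ or in the complex of faces of $P$. Then $\Lambda^jE|_U$ has cohomology only in degree $r$, and*
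$$h^r(\Lambda^jE|_U)=\binom{\dim F(x)}{r-j}.$$

*Proof.* Choose a vertex $w$ of $F(x)$, and let $e_1,\dots,e_r$ be the primitive edge vectors of $P$ at $w$. Write the points of the affine span of $P$ as $w+\sum t_ie_i$. Put $C=\{i:t_i(x)=0\}$, so that $r-|C|=\dim F(x)$.

For $y\in U$ we have $w\in F(x)\subset F(y)\subset P$. Since $\Delta$ is non-singular, the $e_i$ with $t_i(y)>0$ form a basis of $L(F(y))$. They include all $e_i$ with $i\notin C$. The wedge products of the $e_i$ therefore split the system:
$$
\Lambda^jE|_U=\bigoplus_{\substack{J\subset\{1,\dots,r\}\\|J|=j}}\mathbb F_2|_{U_J},
\qquad U_J=\{y\in U: t_i(y)>0\text{ for all }i\in J\cap C\}.
$$

The closed star $\overline U$ is a neighbourhood of $x$ in $P$, and it is a cone with apex $x$ over $\overline U\setminus U$. Stretch its rays by
$$x+s(z-x)\ \longmapsto\ x+\tfrac{s}{1-s}(z-x)\qquad(z\in\overline U\setminus U,\ 0\le s<1).$$
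This is a homeomorphism from $U$ onto the tangent cone $\{t_i\ge0\text{ for }i\in C\}$. It multiplies each $t_i$ with $i\in C$ by a positive number. Hence
$$U_J\cong\mathbb R^{\,r-b}\times[0,\infty)^b,\qquad b=|C\setminus J|.$$

The compactly supported cohomology of this space vanishes if $b>0$. If $b=0$, it is one-dimensional and lies in degree $r$. Finally, the number of sets $J\supset C$ of size $j$ is $\binom{r-|C|}{r-j}$. ∎

**Corollary 3.** *For all $p$ and $q$, we have $h^q(\Lambda^pE)=h^{p,q}(Y)$.*

*Proof.* Use the height function of (A). For a vertex $w$ of $\Delta$, let $P_w$ be the face spanned by the edges descending from $w$. Let $U_w$ be the open star of $w$ in the complex of faces of $P_w$.

A face $F$ has highest vertex $w$ exactly when $w\in F\subset P_w$. So the sets $U_w$ partition $\Delta$, and the union of those with $w$ above any given height is open. Restricting $\Lambda^pE$ to these open sets gives a filtration by subsystems, with quotients $\Lambda^pE|_{U_w}$.

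Apply Lemma 2 with $P=P_w$ and $x=w$, so that $\dim F(x)=0$. The quotient $\Lambda^pE|_{U_w}$ has no cohomology unless $w$ has index $p$. In that case its cohomology is one-dimensional and lies in degree $p$. Now use (2) and (A). ∎

## 4. A resolution indexed by lattice points

For a vertex $v$ of $T$, let $\hat v\in\mathbb F_2^{d+1}$ be the reduction of $(v,1)$. Regard $\mathbb F_2^d$ as the subspace where the last coordinate is zero. Define systems
$$
\hat E(\sigma)=E(\sigma)\oplus\mathbb F_2\,\hat v_0,\qquad
\hat N_p(\sigma)=\sum_{v\text{ vertex of }\sigma}\hat v\wedge\Lambda^p\hat E(\sigma)\ \subset\ \Lambda^{p+1}\hat E(\sigma).
$$
Here $v_0$ is any vertex of $\sigma$. The choice does not matter, because differences of vertices lie in $E(\sigma)$.

Contraction with the last coordinate sends $\alpha+\hat v_0\wedge\beta$ to $\beta$, for $\alpha,\beta\in\Lambda E(\sigma)$. It gives an exact sequence of systems
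$$
0\to\Lambda^jE\to\Lambda^j\hat E\to\Lambda^{j-1}E\to0.\tag{3}
$$
The vectors $\hat v$, for $v$ a vertex of $\sigma$, form a basis of $L(\sigma)\oplus\mathbb F_2\hat v_0$. Hence $\hat N_p(\sigma)=N_p(\sigma)\oplus\big(\hat v_0\wedge\Lambda^pE(\sigma)\big)$, and the same contraction gives an exact sequence
$$
0\to N_p\to\hat N_p\to\Lambda^pE\to0.\tag{4}
$$

**Lemma 4.** *Let $0\le p\le n$. Then:*

*(a) $H^q(\hat N_p)=0$ whenever $p+q\le n$;*

*(b) $\chi(\hat N_p)=\chi(\Omega^p_Y)-\chi(\Omega_Z^p)$.*

*Proof.* **The resolution.** For $k\ge0$, let $A_k(\sigma)$ be the set of families $a=(a_v)$ of non-negative integers with sum $k$, indexed by the vertices of $\sigma$. Put
$$
R_k(\sigma)=\bigoplus_{a\in A_k(\sigma)}[a]\otimes\Lambda^{p+1-k}\hat E(\sigma),
\qquad
\partial\big([a]\otimes\omega\big)=\sum_{v:\,a_v>0}[a-1_v]\otimes(\hat v\wedge\omega),
$$
where $a-1_v$ is obtained from $a$ by lowering $a_v$ by one. Extending families by zero makes each $R_k$ a system and each $\partial\colon R_k\to R_{k-1}$ a map of systems. The image of $R_1$ in $R_0=\Lambda^{p+1}\hat E$ is $\hat N_p$. We claim that
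$$
0\to R_{p+1}\to\dots\to R_2\to R_1\to\hat N_p\to0\tag{5}
$$
is exact.

Fix $\sigma$, and choose a complement $W$ in $\hat E(\sigma)$ to the span of the independent vectors $\hat v$. For each vertex $v$ of $\sigma$, the complex
$$
\cdots\xrightarrow{\ \hat v\wedge\ }\Lambda(\mathbb F_2\hat v)\xrightarrow{\ \hat v\wedge\ }\Lambda(\mathbb F_2\hat v)\xrightarrow{\ \hat v\wedge\ }\Lambda(\mathbb F_2\hat v),
$$
with terms in degrees $a_v=\dots,2,1,0$, has homology only in degree $0$. By the Künneth formula, the same holds for the tensor product of all these complexes with $\Lambda W$, placed in degree $0$.

The complex $R_\bullet(\sigma)$ is the direct summand of this tensor product on which $\sum_v a_v$ plus the exterior degree equals $p+1$. This proves the claim.

**The cohomology of $R_k$.** Let $k\ge1$. By unimodularity, the vectors $(v,1)$ for the vertices $v$ of $\sigma$ are part of a basis of $\mathbb Z^{d+1}$. So $a\mapsto\frac1k\sum a_vv$ is a bijection from $A_k(\sigma)$ onto $\sigma\cap\Delta_k$, compatible with inclusions of simplices. Therefore
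$$
R_k=\bigoplus_{x\in\Delta_k}\big(\Lambda^{p+1-k}\hat E\big)\big|_{\operatorname{St}(x)},
$$
where $\operatorname{St}(x)$ is the open star of $x$ in $T$.

Restrict (3) to each of these stars and apply Lemma 2 with $P=\Delta$. We find that $R_k$ has cohomology only in degree $d$. Comparing the dimensions in Lemma 2 with (1) gives
$$
\chi(R_k)=c(p+1-k,k)+c(p-k,k).\tag{6}
$$

**Proof of (a).** Put $B_k=\partial R_k$, so that $B_1=\hat N_p$ and $B_{p+2}=0$. By (5), the sequence $0\to B_{k+1}\to R_k\to B_k\to0$ is exact for $k\ge1$. For $i<d$ we have $H^i(R_k)=0$, so $H^i(B_k)$ injects into $H^{i+1}(B_{k+1})$. If $p+q\le n=d-1$, it follows that
$$
H^q(B_1)\hookrightarrow H^{q+1}(B_2)\hookrightarrow\dots\hookrightarrow H^{q+p+1}(B_{p+2})=0 .
$$

**Proof of (b).** The smooth divisor $Z$ has the usual conormal and restriction sequences
$$
0\to\Omega_Z^{j-1}(-Z)\to\Omega^j_Y|_Z\to\Omega^j_Z\to0,
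\qquad
0\to\Omega^j_Y(-Z)\to\Omega^j_Y\to\Omega^j_Y|_Z\to0 .
$$
Take $j=p-k$ and twist by $-kZ$. This gives
$$
\chi\big(\Omega_Z^{p-k}(-kZ)\big)+\chi\big(\Omega_Z^{p-k-1}(-(k+1)Z)\big)=c(p-k,k)-c(p-k,k+1).
$$
In the alternating sum over $k=0,\dots,p$, the left side telescopes to $\chi(\Omega_Z^p)$. Regrouping the right side gives
$$
\chi(\Omega^p_Z)=\chi(\Omega_Y^p)-\sum_{k=1}^{p+1}(-1)^{k-1}\big(c(p+1-k,k)+c(p-k,k)\big).
$$
By (6), the last sum is $\sum_{k=1}^{p+1}(-1)^{k-1}\chi(R_k)$. By (5), this equals $\chi(\hat N_p)$. ∎

## 5. Proof of the Theorem

By Lemma 1, it suffices to prove that
$$
h^{q+1}(N_p)=h^{p,q}(Z)\qquad(0\le p,q\le n).\tag{7}
$$

**Case $p+q>n$.** If $\dim\sigma\ge q$, then $E(\sigma)/L(\sigma)$ has dimension at most $d-q\le p$. Hence
$$\Lambda^{p+1}E(\sigma)\big/N_p(\sigma)=\Lambda^{p+1}\big(E(\sigma)/L(\sigma)\big)=0 .$$
So the cochain complexes of $N_p$ and $\Lambda^{p+1}E$ agree in all degrees $\ge q$. By Corollary 3 and (B),
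$$h^{q+1}(N_p)=h^{q+1}(\Lambda^{p+1}E)=h^{p+1,q+1}(Y)=h^{p,q}(Z).$$

**Case $p+q<n$.** By Lemma 4(a), both $H^q(\hat N_p)$ and $H^{q+1}(\hat N_p)$ vanish. The long exact sequence of (4), Corollary 3 and (B) give
$$h^{q+1}(N_p)=h^q(\Lambda^pE)=h^{p,q}(Y)=h^{p,q}(Z).$$

**Case $p+q=n$.** The system $N_p$ vanishes on vertices, so $H^0(N_p)=0$. By (4), Corollary 3 and Lemma 4(b),
$$
\sum_{i=0}^n(-1)^ih^{i+1}(N_p)=-\chi(N_p)=\chi(\Lambda^pE)-\chi(\hat N_p)=\chi(\Omega_Z^p)=\sum_{i=0}^n(-1)^ih^{p,i}(Z).
$$
By the first two cases, the outer sums agree in every term with $i\ne n-p$. So they also agree in the term $i=n-p$.

This proves (7), and with it the Theorem. ∎

**Remark.** Using the equality in (2) in the proof of Lemma 1, we also get $\chi(X)=\sum_{p,q}(-1)^qh^{p,q}(Z)$. By the Hodge index theorem, this is the signature of $Z$. This recovers the formula of Itenberg and Bertrand, which is also derived in [RS] and [BLR].

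## References

[AHH] A. Aramova, J. Herzog, T. Hibi, *Gotzmann theorems for exterior algebras and combinatorics*, J. Algebra 191 (1997).

[AM] E. Ambrosi, M. Manzaroli, *Betti numbers of real semistable degenerations via real logarithmic geometry*, arXiv:2211.12134.

[ARS] C. Arnal, A. Renaudineau, K. Shaw, *Lefschetz section theorems for tropical hypersurfaces*, Ann. H. Lebesgue 4 (2021); arXiv:1907.06420.

[BFMH] F. Bihan, M. Franz, C. McCrory, J. van Hamel, *Is every toric variety an M-variety?*, Manuscripta Math. 120 (2006).

[BLR] E. Brugallé, L. López de Medrano, J. Rau, *Combinatorial patchworking: back from tropical geometry*, arXiv:2209.14043.

[Ch1] J. Chenal, *A Poincaré–Lefschetz theorem for cellular cosheaves and an application to the tropical homology of orbifold toric varieties*, Ann. H. Lebesgue 8 (2025), 277–327.

[Ch2] J. Chenal, *Poincaré duality, degeneracy, and real Lefschetz property for T-hypersurfaces*, Épijournal Géom. Algébrique 10 (2026), Art. 9.

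[CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, Amer. Math. Soc., 2011.

[Da] V. Danilov, *The geometry of toric varieties*, Russian Math. Surveys 33 (1978).

[De] S. Dentan, *Poincaré duality for singular tropical hypersurfaces*, arXiv:2512.24548.

[DK] V. Danilov, A. Khovanskii, *Newton polyhedra and an algorithm for computing Hodge–Deligne numbers*, Math. USSR-Izv. 29 (1987).

[Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton Univ. Press, 1993.

[GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[IKMZ] I. Itenberg, L. Katzarkov, G. Mikhalkin, I. Zharkov, *Tropical homology*, Math. Ann. 374 (2019).

[JRS] P. Jell, J. Rau, K. Shaw, *Lefschetz (1,1)-theorem in tropical geometry*, Épijournal Géom. Algébrique 2 (2018).

[RS] A. Renaudineau, K. Shaw, *Bounding the Betti numbers of real hypersurfaces near the tropical limit*, Ann. Sci. Éc. Norm. Supér. 56 (2023), 945–980; arXiv:1805.02030.

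[SY] K. Shaw, C. H. Yuen, *Filtrations of tope spaces of oriented matroids*, arXiv:2501.11295.

[VG] A. Varchenko, I. Gelfand, *Heaviside functions of a configuration of hyperplanes*, Funct. Anal. Appl. 21 (1987).

[Vi] O. Viro, *Patchworking real algebraic varieties*, arXiv:math/0611382.
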